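\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\medskip\noindent{\bf Definition.}}{\medskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Induced cycles in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence ratio $\iota(G)$ of a graph $G$ is the largest value of $|X|/\alpha(X)$ over non-empty sets $X$ of vertices. We prove that every $K_{s,s}$-free graph of sufficiently large independence ratio contains induced cycles of all lengths in an interval $[\log N(\log\log N)^{10},N]$, where $N$ is at least a fixed power of $\iota(G)$. This is best possible apart from the power of $\log\log N$. It gives induced forms, for the independence ratio, of Erd\H{o}s' conjecture on unavoidable cycles and of the Erd\H{o}s--Hajnal odd cycle problem, with no dependence on the order of the graph. More generally, we find an induced subdivision of any given graph in which the length of every path is prescribed.
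\end{abstract}

\section{Introduction}

For a set $X$ of vertices in a graph $G$, write $\alpha(X)$ for the independence number of $G[X]$. The {\em independence ratio} of $G$ is
\[ \iota(G)=\max_{\emptyset\neq X\subset V(G)}\frac{|X|}{\alpha(X)}, \]
and it is a lower bound for the chromatic number $\chi(G)$. Erd\H{o}s asked which cycle lengths are forced by a large chromatic number. Sudakov and Verstra\"ete~\cite{SV} studied this question with $\iota$ in place of $\chi$. They found long runs of consecutive cycle lengths, and, provided $\iota(G)$ grows with $|V(G)|$, cycles with lengths in very sparse sequences. Several of the conjectures that motivated them have since been proved \cite{KSV,LM}; see also \cite{MMPS} and the survey~\cite{M}.

Much less is known about {\em holes}, that is, induced cycles of length at least four. Scott and Seymour proved that graphs of bounded clique number and large chromatic number have holes in every residue class to a given modulus~\cite{SS10}, and, if they are triangle-free, holes of any given number of consecutive lengths~\cite{SS4}. These theorems do not say how the number of lengths compares with the lengths themselves, so they do not yield, for instance, a hole of prime length.

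We obtain a nearly exponential range of hole lengths in graphs that are {\em $K_{s,s}$-free}, meaning that they do not contain $K_{s,s}$ as a subgraph. All logarithms without a base are natural.

\begin{theorem}\label{holes}
For every $s\ge2$ there is $k_0$ such that the following holds. If $G$ is $K_{s,s}$-free and $\iota(G)\ge k\ge k_0$, then for some $N\ge k^{1/(2000s)}$ the graph $G$ has a hole of every length in
\[ [\,\log N\,(\log\log N)^{10},\ N\,]. \]
\end{theorem}

In Section 5 we observe that the lower end of the interval cannot be $o(\log N)$, and that $N$ cannot be superpolynomial in $k$.

\subsection{Unavoidable holes}

Sudakov and Verstra\"ete~\cite{SV} proved that if $\log\sigma_{r+1}\le\sigma_r$ for all $r$, then an $n$-vertex graph with $\iota(G)\ge\sigma_1\exp(8\log^*\!n)$ has a cycle with length in the sequence $\sigma$. Liu and Montgomery~\cite{LM} obtained results with no dependence on $n$. They showed that a large average degree forces a cycle with length in any even sequence with $\log\sigma_{r+1}\le\sigma_r^{1/10}$, and that a large chromatic number does the same for any odd sequence with bounded ratios $\sigma_{r+1}/\sigma_r$. The cycles in these theorems need not be induced. For holes, Scott and Seymour \cite{SS4,SSs} asked which sparse sets of lengths are forced when the clique number is bounded. We prove the following.

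\begin{theorem}\label{sequences}
Let $\sigma$ be an infinite increasing sequence of positive integers such that
\[ \log\sigma_{r+1}\le\frac{\sigma_r}{(\log\sigma_r)^{10}} \]
for all sufficiently large $r$, and let $s\ge 2$. Every graph of sufficiently large independence ratio contains a clique of order $s$, an induced $K_{s,s}$, or a hole with length in $\sigma$.
\end{theorem}

The primes, the odd squares and the numbers $2^{2^r}+1$ all satisfy this condition. So, for example, an $n$-vertex graph of bounded clique number with no hole of length four and no hole of prime length has an independent set of size $\Omega(n)$. The theorem fails for every sequence in which $(\log\sigma_{r+1})/\sigma_r$ is unbounded.

\subsection{The Erd\H{o}s--Hajnal problem for holes}

Erd\H{o}s and Hajnal (see~\cite{E}) asked whether the sum of the reciprocals of the odd cycle lengths of a graph tends to infinity with its chromatic number, and Liu and Montgomery~\cite{LM} proved that it does. Let $L^{\rm ind}_\circ(G)$ be the same sum taken over the lengths of odd holes.

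\begin{theorem}\label{recip}
If $G$ is $K_{s,s}$-free and $\iota(G)$ is sufficiently large in terms of $s$, then
\[ L^{\rm ind}_\circ(G)\ge\frac{\log\iota(G)}{5000s}. \]
\end{theorem}

For fixed $s$ this is the correct order of magnitude.

\subsection{Induced subdivisions}

K\"uhn and Osthus~\cite{KO} proved that $K_{s,s}$-free graphs of large average degree contain an induced subdivision of any given graph. Our main result, from which the three theorems above follow, shows that a large independence ratio allows us to choose the length of each path.

\begin{theorem}\label{main}
For every $s\ge2$ and every graph $F$ there is $k_0$ such that the following holds. If $G$ is $K_{s,s}$-free and $\iota(G)\ge k\ge k_0$, then there is an integer $N\ge k^{1/(2000s)}$ with this property: for every choice of integers
\[ \ell_e\in[\,\log N\,(\log\log N)^{9},\ N\,],\qquad e\in E(F), \]
the graph $G$ contains an induced subdivision of $F$ in which each edge $e$ is replaced by a path of length $\ell_e$.
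\end{theorem}

The same proof applies to all graphs if we give up inducedness. This removes the factor $\exp(8\log^*\!n)$ from the theorem of~\cite{SV} quoted above, at the price of a slightly stronger growth condition.

\begin{theorem}\label{plain}
Theorems \ref{holes} and \ref{main} hold for arbitrary graphs $G$, with $s=2$ in the bound on $N$, if the cycles and subdivisions are not required to be induced.
\end{theorem}

We prove Theorem~\ref{main} in Section 3 and deduce the other results in Section 4. The difficulty with induced paths is that deleting the neighborhood of one vertex can cut a path off from the rest of the graph. We avoid this by building every path at random, out of steps that spread over larger and larger sets. Two parts of the structure which are separated by two such steps are conditionally independent and well spread, so they are unlikely to be adjacent.

Several ingredients come from earlier work. Sublinear expansion is due to Koml\'os and Szemer\'edi~\cite{KS}. Our weight function follows Shapira and Sudakov~\cite{ShS}, and expansion was derived from the independence ratio in~\cite{SV}. Routing with low congestion, and routing through a random midpoint, are standard \cite{LR,VB}, and random walks were used to find subdivisions in~\cite{JLMY}. The plan of correcting the length of a path by a chain of adjusters, including the idea of adjusters of different sizes, is that of Liu and Montgomery~\cite{LM}.

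\section{Preliminary results}

Two sets of vertices {\em touch} if they intersect or are joined by an edge. We write $\partial X$ for the set of vertices outside $X$ with a neighbor in $X$.

Throughout Sections 2 and 3 we fix $s$, $F$ and $G$ as in Theorem~\ref{main}, and put
\[ h=\max\{3,\Delta(F)\},\qquad \delta=\frac1{32s}. \]
We take an integer $t$ which is large in terms of $s$ and $h$, and assume that $k$ is large in terms of $s$, $F$ and $t$. Implicit constants depend only on $s$, except that in $O_F(\cdot)$ they may also depend on $F$.

\subsection{Expanding subgraphs}

For $x\ge1$ let $\lambda(x)=\log\log(16x)$ and $f(x)=1+1/\lambda(x)$, so that $1<f(x)<2$. Choose a non-empty $X\subset V(G)$ maximizing $f(|X|)|X|/\alpha(X)$, and let $H=G[X]$ and $m=|X|$. Then $\alpha(H)\le2m/k$, and so $m\ge k/2$. From now on we work in $H$.

For $1\le x\le m$ put $\gamma(x)=f(x)/f(m)-1$. This function is decreasing, is less than one, and is at least $(\lambda(m)-\lambda(x))/(2\lambda(x)\lambda(m))$. We have $\lambda(m)-\lambda(x)\ge\log(m/x)/\log(16m)$, and also $\lambda(m)-\lambda(x)\ge1/2$ if $x\le\sqrt m$. Therefore
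\begin{equation}\label{gamma}
\gamma(x)\ge\frac{\log(m/x)}{2\lambda(m)^2\log(16m)},\qquad\text{and}\qquad
\gamma(x)\ge\frac1{6\lambda(x)^2}\quad\text{if }x\le\sqrt m.
\end{equation}

\begin{lemma}\label{expand}
If $B_1,\dots,B_n\subset V(H)$ are non-empty and no two of them touch, then
\[ |\partial(B_1\cup\dots\cup B_n)|\ge\sum_i\gamma(|B_i|)|B_i|. \]
\end{lemma}

\begin{proof}
Let $\kappa=m/\alpha(H)$. By the choice of $H$, every non-empty $U\subset V(H)$ satisfies $\kappa\,\alpha(U)\ge(1+\gamma(|U|))|U|\ge|U|$. Let $B=\bigcup B_i$ and $D=V(H)\setminus(B\cup\partial B)$. Independent sets in $B_1,\dots,B_n,D$ together form an independent set, so
\[ |B|+|\partial B|+|D|=\kappa\,\alpha(H)\ge|B|+\sum_i\gamma(|B_i|)|B_i|+|D|.\qedhere \]
\end{proof}

For $2\le y\le m/2$ define $\rho(y)=\sum_{0\le i\le\log_2y}\lceil2/\gamma(2^{-i}y)\rceil$. By (\ref{gamma}),
\begin{equation}\label{rho}
\rho(y)=O(\lambda(y)^2\log y)\quad\text{if }y\le\sqrt m,\qquad\text{and}\qquad\rho(m/2)=O(\lambda(m)^3\log m).
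\end{equation}
Given $W\subset V(H)$, call a vertex {\em $y$-rich} if it lies outside $W$ and the ball of radius $\rho(y)$ about it in $H-W$ has more than $y$ vertices.

\begin{lemma}\label{rich}
For every $W$, at most $4|W|/\gamma(y)$ vertices are not $y$-rich.
\end{lemma}

\begin{proof}
Start with the graph $H-W$. Suppose that the current graph contains a vertex $v$ which is not $y$-rich. Then some ball $B$ about $v$ in the current graph has $|B|\le y$ and has at most $\gamma(|B|)|B|/2$ neighbors there. Otherwise the size of the ball would lie in $(2^{-i-1}y,2^{-i}y]$ for at most $\lceil2/\gamma(2^{-i}y)\rceil$ radii, for each $i$, and so would exceed $y$ at radius $\rho(y)$. Delete $B$ and its neighbors, and repeat for as long as possible.

No two of the deleted balls $B_i$ touch. Put $S=\sum\gamma(|B_i|)|B_i|$. Lemma~\ref{expand} gives $S\le|W|+S/2$, so $S\le2|W|$. Thus the balls contain at most $2|W|/\gamma(y)$ vertices, and at most $|W|$ neighbors were deleted with them. Every vertex which is not $y$-rich was deleted or lies in $W$.
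\end{proof}

\subsection{Routers}

\begin{definition}
A {\em router} of {\em degree} $y\in\mathbb N$ and {\em cost} $A$ is a family $\cP$ of paths in $H$, each with at least two and at most $A$ vertices, such that no two have the same pair of ends, and each vertex is an end of at most $y$ of them and lies on at most $Ay$ of them. Its {\em defect} is $1-2|\cP|/(ym)$.
\end{definition}

The defect is at most the proportion of vertices that are ends of fewer than $y$ paths. Put $y_1=y_2=t$ and $y_{j+1}=y_j^2$ for $j\ge2$. Let $J$ be largest with $y_J\le m^{1/4}$, so that $y_J>m^{1/8}$.

\begin{lemma}\label{routers}
\begin{itemize}
\item[{\rm(a)}] For every partition of $V(H)$ into at most two parts, there is a router of degree $t$ and defect at most $4t/k$ whose paths are single edges, each lying inside a part.
\item[{\rm(b)}] For $3\le j\le J$ there is a router $\cP_j$ of degree $y_j$, cost $y_j^\delta$ and defect at most $y_j^{-\delta/2}$ whose paths have length at most $r_j=2\rho(y_j^2)$.
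\item[{\rm(c)}] There is a router $\cP_{J+1}$ of degree $m$, cost $y_J^\delta$ and defect at most $y_J^{-\delta/2}$ whose paths have length at most $r_{J+1}=2\rho(m/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a maximal set of edges inside the parts with maximum degree at most $t$. In each part, the vertices meeting fewer than $t$ chosen edges induce a subgraph of $H$ of maximum degree less than $t$. So there are at most $2t\alpha(H)\le4tm/k$ such vertices in all.

In (b) and (c), write $y$, $A$ and $r$ for the stated degree, cost and length. By (\ref{rho}), $r+1\le A$. Take a maximal router with these three parameters, and let $W$ be the set of vertices lying on more than $Ay-1$ of its paths. There are at most $ym/2$ paths, so $|W|\le(r+1)m/A$. By maximality, if two vertices are each an end of fewer than $y$ paths and are at distance at most $r$ in $H-W$, then they are the ends of a path of the router.

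In (b), Lemma~\ref{rich} with (\ref{gamma}) and (\ref{rho}) shows that at most $y^{-\delta/2}m/2$ vertices are not $y^2$-rich. Let $U$ be the set of $y^2$-rich vertices that are ends of fewer than $y$ paths, and consider the balls of radius $r/2$ about them in $H-W$. If two of these balls meet, then their centers are the ends of a path of the router. Hence no vertex is in more than $y$ of the balls, and $|U|y^2\le ym$. The defect is at most $y^{-\delta/2}/2+1/y\le y^{-\delta/2}$.

In (c), since $y_J>m^{1/8}$, the same estimates show that at most $y_J^{-\delta/2}m/3$ vertices are not $m/2$-rich. The balls about two $m/2$-rich vertices meet, so every pair of such vertices is the pair of ends of a path of the router. This gives the bound on the defect.
\end{proof}

Let $\cP_1=\cP_2$ be any router as in (a), and let $r_1=r_2=1$. Since $\log y_j$ doubles as $j$ increases, (\ref{rho}) gives
\begin{equation}\label{R}
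R:=2(r_1+\dots+r_{J+1})=O(\log m\,(\log\log m)^3).
\end{equation}
Also $R\ge\log m$, so $R$ is large in terms of $t$.

\subsection{Random trees}

The following lemma is our only use of the assumption that $G$ is $K_{s,s}$-free.

\begin{lemma}\label{kst}
Let $y\in\mathbb N$. Let $\mu,\mu'$ be non-negative functions on $V(H)$ with sums at most $A,A'$ and maxima at most $2A/y,2A'/y$ respectively. Then the sum of $\mu(w)\mu'(w')$ over all pairs with $w=w'$ or $ww'\in E(H)$ is $O(AA'y^{-1/s})$.
\end{lemma}

\begin{proof}
The function $y\mu/(2A)$ takes values in $[0,1]$ and has sum at most $y$. It is therefore a convex combination of indicator functions of sets of size at most $y$, and the same is true of $y\mu'/(2A')$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, two sets of size at most $y$ in a $K_{s,s}$-free graph span $O(y^{2-1/s})$ edges. They also have at most $y$ common vertices.
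\end{proof}

To take a {\em step} from a vertex $x$ along a router of degree $y$, we choose each path of the router with end $x$ with probability $1/y$, and move to its other end. With the remaining probability the step {\em fails}. The transition matrix of a step is symmetric, with entries at most $1/y$ and row sums at most one.

Let $T$ be a tree whose edges are labeled by routers; we call its vertices {\em nodes}. We map $T$ to $H$ at random by sending one node to a uniformly random vertex, and then taking an independent step for each edge, working outwards. Every outcome in which no step fails has probability $m^{-1}\prod_e y(e)^{-1}$, where $y(e)$ is the degree of the label of $e$. So this probability does not depend on the starting node. Each node is sent to any given vertex with probability at most $1/m$, and hence the probability that some step fails is at most the sum of the defects of the labels.

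The {\em trace} of a node is its image, and the trace of an edge is the vertex set of the path chosen for it. A node has cost $1$, and an edge has the cost of its label.

\begin{lemma}\label{touch}
Let $g$ and $g'$ be nodes or edges of $T$, with costs $A$ and $A'$.
\begin{itemize}
\item[{\rm(a)}] For each vertex $w$, the probability that no step fails and $w$ is in the trace of $g$ is at most $2A/m$. The sum of these probabilities is at most $A$.
\item[{\rm(b)}] Suppose that two consecutive edges of $T$, both with labels of degree at least $y$, lie strictly between $g$ and $g'$. Then the probability that no step fails and the traces of $g$ and $g'$ touch is $O(AA'y^{-1/s})$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $g$ is an edge and that the step for $g$ starts at each vertex with probability at most $p$. At most $Ay(g)$ paths pass through $w$, and each is chosen with probability at most $2p/y(g)$. So $w$ is in the trace with probability at most $2Ap$. The trace has at most $A$ vertices. Taking $p=1/m$ proves (a), the case of a node being trivial.

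For (b), start at the node common to the two given edges, and condition on its image. Ignore all steps other than those leading to $g$ and $g'$ and those for $g$ and $g'$ themselves. The two sides are now independent. On each side, after the first step, every vertex is occupied with probability at most $1/y$, and further steps preserve this bound. By the previous paragraph with $p=1/y$, Lemma~\ref{kst} applies to the probabilities that a vertex lies in the trace of $g$ and in the trace of $g'$.
\end{proof}

\subsection{Clusters}

An edge labeled $\cP_j$ has {\em level} $j$. An {\em escape} from a node is a pendant path starting at that node whose edges have levels $1,2,\dots,J$ in order. Let $I=\lceil\log_2R\rceil$, and let $j_*$ be least with $y_{j_*}^{\delta/4}\ge8R$. Then $4\le j_*\le J$ and $\log y_{j_*}=O(\log R)$.

\begin{definition}
A {\em cluster} is a labeled tree of one of the following kinds.
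\begin{itemize}
\item A {\em junction} consists of one {\em branch node} and at most $h$ escapes from it.
\item A {\em bar of type $i$}, where $0\le i\le I$, consists of two branch nodes, two escapes from each, and a path joining them, called the {\em spine}. If $i=0$, the spine is a single edge, labeled by a router $\cP_0$ as in Lemma~\ref{routers}(a), to be chosen later. If $i\ge1$, the spine has edges of levels $1,\dots,j_*-1$, then $2^{i+2}$ edges of level $j_*$ (the {\em plateau}), and then edges of levels $j_*-1,\dots,1$.
\end{itemize}
\end{definition}

The escapes and the spine are the {\em arms} of the cluster. Its {\em pieces} are the branch nodes, the nodes adjacent to them, and the edges of level at least three. Every piece other than a branch node belongs to exactly one arm, and we regard the branch nodes as belonging to no arm. The traces of the pieces cover the traces of all nodes and edges. The images of the branch nodes are called {\em branch vertices}.

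A cluster, mapped at random to $H$, is {\em clean} if no step fails and the traces of two distinct pieces do not touch whenever
\begin{itemize}
\item[(i)] the pieces do not belong to a common arm and are not adjacent nodes, or
\item[(ii)] the pieces belong to the spine and two edges of the plateau lie strictly between them.
\end{itemize}
For a clean bar, the {\em spine path} is a shortest path between the two branch vertices in the subgraph of $H$ induced by the traces of the nodes and edges of the spine. Here and below, ties are broken by a fixed rule.

\begin{lemma}\label{clean}
Whatever the choice of $\cP_0$, every cluster is clean with probability at least $0.999$. Moreover, there is an integer $Q\ge2$ with $Q=O((\log R)^2)$ such that the spine path of a clean bar of type $i$ has length between $2^i$ and $2^iQ$.
\end{lemma}

\begin{proof}
The plateau has at most $8R\le y_{j_*}^{\delta/4}$ edges. So the probability that a step fails is
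\[ O\Bigl(ht/k+h\sum_{j\ge3}y_j^{-\delta/2}+y_{j_*}^{-\delta/4}\Bigr). \]

There are $O(h^2)$ pairs of nodes as in (i). Any two such nodes are separated by two consecutive edges with labels of degree at least $t$. By Lemma~\ref{touch}(b), they touch with probability $O(t^{-1/s})$.

Now consider a pair as in (i) or (ii) which includes an edge, and let $j\ge3$ be the largest level of an edge in the pair. In case (i), the path from that edge to the other piece runs along its arm to a branch node, so it contains consecutive edges of levels $j-1$ and $j-2$. In case (ii), it contains two consecutive edges of level $j_*\ge j$. Since $y_{j-2}\ge y_j^{1/4}$, Lemma~\ref{touch}(b) shows that the pair touches with probability
\[ O(y_j^{2\delta-1/(4s)})=O(y_j^{-6\delta}). \]
At most $2y_j^\delta$ pieces are nodes or are edges of level at most $j$. So all these pairs together contribute $O(\sum_{j\ge3}y_j^{-4\delta})$. The only remaining pair is that of the two nodes of the spine next to the branch nodes, and it touches with probability $O(t^{-1/s})$. The sum of all these probabilities is less than $0.001$, by the choice of $t$ and $k$.

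The spine path of a bar of type $0$ is an edge. Let $i\ge1$. Number the edges of the plateau $1,\dots,2^{i+2}$. Give the number $0$ to the first branch node and to the pieces of the spine before the plateau, and the number $2^{i+2}+1$ to the pieces after it and to the second branch node. Give each vertex of the spine path the number of one of these pieces whose trace contains it. By (i) and (ii), consecutive vertices receive numbers differing by at most two. So the length is at least $2^i$. It is at most $2^{i+2}r_{j_*}+2\sum_{j<j_*}r_j$, which is $O(2^i(\log R)^2)$ because $r_j\le(\log y_j)^2$ for $j\le J$.
\end{proof}

\subsection{Links and beads}

Take two escapes in different clusters. To {\em link} them, choose a uniformly random {\em midpoint} $z\in V(H)$, and take the two paths of $\cP_{J+1}$ which join the images of the last nodes of the escapes to $z$. These paths are the {\em tails} of the escapes, and the link fails if either is missing. The resulting {\em link} is a shortest path between the two branch vertices in the subgraph of $H$ induced by the traces of the two escapes and their tails. By (\ref{R}), it has length at most $R$. We write $\ell(uv)$ for the length of a link between $u$ and $v$.

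Each escape is used in at most one link, and different links have independent midpoints. So, seen from one cluster, adding the tails amounts to extending each escape by an independent step of level $J+1$.

\begin{definition}
A {\em bead} has four branch nodes $p,p',u,v$ and four links $pu$, $pv$, $up'$, $vp'$. The {\em terminals} $p$ and $p'$ belong to junctions with three escapes each, so each terminal has one unused escape. In a {\em square}, $u$ and $v$ belong to junctions with two escapes each. In a {\em diamond of type $i$}, they are the branch nodes of a bar of type $i$. The {\em routes} of a bead are $pup'$ and $pvp'$, and in a diamond also $puvp'$ and $pvup'$, which use the spine path.
\end{definition}

The clusters of a bead are mapped to $H$ independently. The bead is {\em good} if its clusters are clean and none of its links fails. By Lemmas \ref{routers}(c) and \ref{clean}, this has probability at least $0.99$. The length of a route is the sum of the lengths of the links and spine path that it uses. The next lemma provides both parities.

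\begin{lemma}\label{parity}
We can choose $\cP_0$ so that the following holds either for the square or for the diamond of type $0$. With probability at least $0.03$, the bead is good and has two routes whose lengths differ in parity.
\end{lemma}

\begin{proof}
For vertices $x,x'$ of $H$, consider the link obtained from independent escapes started at $x$ and at $x'$. Let $q(x,x')$ be the expectation of $(-1)^{\ell(xx')}$, where a failure counts as $0$. The function $q$ is symmetric and does not depend on $\cP_0$. Write $q_x=q(x,\cdot)$ and $\ip{\phi}{\psi}=m^{-1}\sum_w\phi(w)\psi(w)$, so that $\ip{q_x}{q_x}\le1$. Let $\theta$ be the average of $\ip{q_x}{q_{x'}}^2$ over all $m^2$ pairs.

Suppose first that $\theta\le0.9$. Choose $\cP_0$ arbitrarily. In a square, let $Z$ be $-1$ raised to the total length of the four links, or $0$ if one of them fails. The links are independent once the branch vertices are given, so $\E Z=\theta$. Since $\Pr(Z\ne0)\ge0.99$, we get $\Pr(Z=-1)\ge0.045$. When $Z=-1$, the two routes differ in parity, and the lemma follows.

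Suppose now that $\theta>0.9$. Then there is a vertex $w$ such that the average of $|\ip{q_x}{q_w}|$ over $x$ exceeds $0.9$. Partition $V(H)$ according to whether $\ip{q_x}{q_w}\ge0$, and obtain $\cP_0$ from Lemma~\ref{routers}(a) for this partition. If $x$ and $x'$ lie in the same part, then expanding $\|q_x+q_{x'}\mp q_w\|^2\ge0$ with the appropriate sign gives
\[ \ip{q_x}{q_{x'}}\ge|\ip{q_x}{q_w}|+|\ip{q_{x'}}{q_w}|-\tfrac32. \]
In a diamond of type $0$, let $Z=(-1)^{\ell(pu)+\ell(pv)}$, or $0$ if the spine or one of these two links fails. Each of $u$ and $v$ is sent to any given vertex with probability at most $1/m$, and the spine fails with probability at most $4t/k$. Averaging first over the image of $p$, we obtain
\[ \E Z\ge2(0.9-4t/k)-\tfrac32>0. \]
Hence $\Pr(Z=1)\ge0.49$. When $Z=1$, the routes $puvp'$ and $pvp'$ differ in parity.
\end{proof}

\section{Proof of Theorem \ref{main}}

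Let $N=\lfloor m^{1/(1000s)}\rfloor$, so that $N\ge k^{1/(2000s)}$. We construct one induced subgraph of $H$ which contains all the required subdivisions.

\medskip
\noindent{\bf The construction.} We use three kinds of {\em unit}. Each is a random object from Section 2, conditioned on an event of probability at least $R^{-3}$.
\begin{itemize}
\item A {\em plain unit} is a junction, conditioned to be clean.
\item A {\em parity unit} is the bead in Lemma~\ref{parity}, conditioned on the event in that lemma.
\item A {\em unit of type $i$} is a diamond of type $i$, conditioned to be good, to have a spine path of length $d_i$, and to satisfy $\ell(vp')-\ell(up')=c_i$. Here $(d_i,c_i)$ is a most likely value of this pair for a good diamond of type $i$.
\end{itemize}
There are $O(QR^2)$ possible values of the pair $(d_i,c_i)$, so the last event does have probability at least $R^{-3}$. By Lemma~\ref{clean}, $d_0=1$ and $2^i\le d_i\le2^iQ$.

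Take a plain unit for each vertex of $F$. For each edge $xy$ of $F$, take a parity unit and $4Q$ units of each type $0,1,\dots,I$, and link these beads in series by the unused escapes of their terminals. Take also a {\em ladder} of plain units $a_1,\dots,a_N,b_1,\dots,b_N$, with links $a_ia_{i+1}$, $b_ib_{i+1}$ and $a_ib_i$. Link $x$ to one end of the series, the other end to $a_1$, and $b_1$ to $y$. Each plain unit is given as many escapes as it needs. All units, and all midpoints of links between units, are chosen independently.

\medskip
\noindent{\bf Claim 1.} {\em With positive probability, no link fails and the following holds, where a tail is regarded as a piece of its cluster.
\begin{itemize}
\item[{\rm(a)}] Pieces of different clusters do not touch, unless they are the two tails of one link.
\item[{\rm(b)}] A tail touches no piece of its own cluster outside its own escape.
\end{itemize}}

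\begin{proof}
Each bad event depends on at most two units and on some further midpoints. So its probability is at most $R^6$ times the probability, without conditioning, that the event occurs and no step fails in the clusters involved. We estimate the latter.

There are $O_F(N)$ tails, and each is missing with probability at most $y_J^{-\delta/2}\le m^{-1/(512s)}$.

There are $O_F(N^2y_J^{2\delta})$ pairs of pieces, and each piece has cost at most $y_J^\delta$. The two pieces in a pair as in (a) are independent. By Lemmas \ref{touch}(a) and \ref{kst}, they touch with probability $O(y_J^{2\delta}m^{-1/s})$. For a pair as in (b), consider the cluster extended by the one or two tails concerned. The path between the two pieces contains consecutive edges of levels $J$ and $J-1$. By Lemma~\ref{touch}(b), they touch with probability $O(y_J^{2\delta}y_{J-1}^{-1/s})=O(y_J^{-14\delta})$.

Altogether, the probability of a bad event is
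\[ O_F\bigl(R^6Nm^{-1/(512s)}+R^6N^2y_J^{-12\delta}\bigr). \]
This is less than one, by (\ref{R}) and since $y_J^{12\delta}>m^{3/(64s)}$.
\end{proof}

Fix an outcome as in Claim 1, and let $\Sigma$ be the union of all branch vertices, links and spine paths. Links and spine paths are induced, being shortest paths in induced subgraphs. By Claim 1 and the cleanness of the clusters, their interiors do not touch each other, and each interior touches no branch vertex other than the ends of its own path. Two branch vertices touch only if they belong to the same bar of type $0$. So $\Sigma$ is an induced subgraph of $H$, and all its links and spine paths have length at least two, except for the spine paths of type $0$.

For each edge $xy$ of $F$, choose a route through each of its beads and a rung $a_ib_i$ of its ladder. Cross the ladder by $a_1\cdots a_ib_i\cdots b_1$. This determines a path from $x$ to $y$, and these paths together form a subdivision of $F$. The subdivision is induced in $\Sigma$, because a route which contains both branch vertices of a bar also contains its spine path. It remains to control the lengths. Fix an edge $xy$ of $F$.

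\medskip
\noindent{\bf Claim 2.} {\em There is $B=O(Q^2R\log R)$ such that, by choosing the routes, we can give the part of the path outside the ladder any length in $[B,B+3R]$.}

\begin{proof}
Arrange the units of type $i$ in $2Q$ pairs. In the first diamond of a pair, changing the route $pup'$ to $puvp'$ adds $d_i+c_i$ to the length. In the second, changing $pvp'$ to $pvup'$ adds $d_i-c_i$. Making both changes therefore adds exactly $2d_i$.

We have $d_0=1$ and $d_i\le2^iQ\le2Qd_{i-1}$. By induction on $i$, the sums $\sum_{j\le i}n_jd_j$ with $0\le n_j\le2Q$ include every integer in $[0,2Qd_i]$. Since $d_I\ge R$ and $Q\ge2$, we can add any even number in $[0,8R]$ to the length. The parity unit has two routes whose lengths differ by an odd number, which is at most $2R$. Starting from the shorter of these, we can therefore add any integer in $[2R,8R]$. Finally, there are $O(Q\log R)$ beads, and every route has length $O(QR)$.
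\end{proof}

Let $w_i$ be the length of the crossing of the ladder by the $i$th rung. Then $w_1\le R$, $w_{i+1}\le w_i+3R$ and $w_N\ge N$. So for every integer $\ell\in[B+R,N]$ there is an $i$ with $w_i\le\ell-B<w_{i+1}\le w_i+3R$. By Claim 2, we can then choose the routes so that the path from $x$ to $y$ has length exactly $\ell$. By (\ref{R}) and Lemma~\ref{clean},
\[ B+R=O(R(\log R)^5)=O(\log N\,(\log\log N)^8), \]
which is at most $\log N(\log\log N)^9$ for large $k$. The choices for different edges of $F$ do not interact, so the theorem follows. \qed

\section{Proofs of the other theorems}

\noindent{\bf Proof of Theorem \ref{holes}.} Apply Theorem~\ref{main} with $F=K_3$. For large $N$, every integer in $[\log N(\log\log N)^{10},N]$ is a sum of three integers in $[\log N(\log\log N)^9,N]$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{sequences}.} By Ramsey's theorem, a graph with no clique of order $s$ and no induced $K_{s,s}$ is $K_{s',s'}$-free for some $s'$ depending only on $s$. Take $N$ from Theorem~\ref{holes}, and choose $r$ with $\sigma_r\le N<\sigma_{r+1}$. If the independence ratio is large enough, then so is $r$, and therefore $\log N<\sigma_r/(\log\sigma_r)^{10}$. In particular $\log\log N<\log\sigma_r$, and so $\sigma_r>\log N(\log\log N)^{10}$. Hence there is a hole of length $\sigma_r$. \qed

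\medskip
\noindent{\bf Proof of Theorem \ref{recip}.} The reciprocals of the odd integers in the interval of Theorem~\ref{holes} have sum $(\frac12-o(1))\log N$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{plain}.} Repeat Sections 2 and 3 with $s=2$, now saying that two sets touch only if they intersect. Lemma~\ref{kst}, restricted to pairs with $w=w'$, holds in every graph. Define links and spine paths as shortest paths in the union of the paths chosen for the relevant steps and tails, rather than in the induced subgraph.

In the proof of Lemma~\ref{clean}, two consecutive vertices of a spine path now lie in the traces of pieces with a common number. The numbers given to them therefore differ by at most four, which still yields a length of at least $2^i$. The graph $\Sigma$ is now a union of internally disjoint paths. The remaining estimates and the choice of routes are unchanged. \qed

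\section{Constructions}

By the random construction of Erd\H{o}s~\cite{E59}, there is an absolute constant $C$ such that for all $k\ge2$ and $g\ge4$ some graph has girth greater than $g$, independence ratio at least $k$, and at most $k^{Cg}$ vertices. These graphs are $K_{2,2}$-free, and all their cycle lengths lie in $(g,k^{Cg}]$.

Letting $g$ grow with $k$ fixed shows that the interval in Theorem~\ref{holes} cannot begin at $o(\log N)$. If $(\log\sigma_{r+1})/\sigma_r$ is unbounded, then for every $k$ we can take $g=\sigma_r\ge4$ with $\sigma_{r+1}>k^{Cg}$, and the graph has no cycle with length in $\sigma$. So the growth condition in Theorem~\ref{sequences} is necessary up to the power of $\log\sigma_r$. Taking $g=4$ shows that $N$ may be at most $k^{O(1)}$, and that $L^{\rm ind}_\circ(G)$ may be $O(\log k)$.

In Theorem~\ref{main} it is not enough to bound the clique number. Building on work of Pawlik et al.~\cite{P}, Walczak~\cite{W} constructed triangle-free intersection graphs of segments in the plane with arbitrarily large independence ratio. An intersection graph of segments contains no induced subdivision of $K_5$ in which every edge is subdivided.

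\section{Concluding remarks}

$\bullet$ Our results concern the independence ratio, and we have not proved a corresponding statement for the chromatic number. The exponential range cannot carry over in Theorem~\ref{plain}, because of the generalized Mycielski graphs discussed in~\cite{SV}. It is natural to expect that for every $K$, a $K_{s,s}$-free graph of sufficiently large chromatic number has holes of all lengths in some interval $[\ell,K\ell]$.

\medskip
\noindent$\bullet$ The examples of Walczak leave open whether Theorem~\ref{sequences} holds without the outcome of an induced $K_{s,s}$. It would also be interesting to remove the power of $\log\log N$ from Theorem~\ref{holes}.

\begin{thebibliography}{99}

\bibitem{E59} P. Erd\H{o}s, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{E} P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, {\em Combinatorica} 1 (1981), 25--42.

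\bibitem{JLMY} T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow subdivisions of cliques, {\em Random Structures Algorithms} 64 (2024).

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, {\em Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{KSV} A. Kostochka, B. Sudakov and J. Verstra\"ete, Cycles in triangle-free graphs of large chromatic number, {\em Combinatorica} 37 (2017), 481--494.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.} 3 (1954), 50--57.

\bibitem{KO} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, {\em Combinatorica} 24 (2004), 287--304.

\bibitem{LR} T. Leighton and S. Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, {\em J. ACM} 46 (1999), 787--832.

\bibitem{LM} H. Liu and R. Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, {\em J. Amer. Math. Soc.} 36 (2023), 1191--1234.

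\bibitem{MMPS} A. Milojevi\'c, R. Montgomery, A. Pokrovskiy and B. Sudakov, Minimising the harmonic sum of cycle lengths, arXiv:2609.26401.

\bibitem{M} R. Montgomery, Recent progress in graph theory using expansion, arXiv:2607.26049.

\bibitem{P} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter and B. Walczak, Triangle-free intersection graphs of line segments with large chromatic number, {\em J. Combin. Theory Ser. B} 105 (2014), 6--10.

\bibitem{SS4} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes, {\em J. Combin. Theory Ser. B} 132 (2018), 180--235.

\bibitem{SS10} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue, {\em Combinatorica} 39 (2019), 1105--1132.

\bibitem{SSs} A. Scott and P. Seymour, A survey of $\chi$-boundedness, {\em J. Graph Theory} 95 (2020), 473--504.

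\bibitem{ShS} A. Shapira and B. Sudakov, Small complete minors above the extremal edge density, {\em Combinatorica} 35 (2015), 75--94.

\bibitem{SV} B. Sudakov and J. Verstra\"ete, Cycles in sparse graphs II, arXiv:1010.5309.

\bibitem{VB} L. G. Valiant and G. J. Brebner, Universal schemes for parallel communication, {\em Proc. 13th ACM Symposium on Theory of Computing} (1981), 263--277.

\bibitem{W} B. Walczak, Triangle-free geometric intersection graphs with no large independent sets, {\em Discrete Comput. Geom.} 53 (2015), 221--225.

\end{thebibliography}

\end{document}
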